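\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\O{\mathcal{O}}
\def\J{\mathcal{J}}
\def\V{\mathcal{V}}
\def\X{\mathfrak{X}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frh{\mathfrak{h}}
\def\frj{\mathfrak{j}}
\def\frm{\mathfrak{m}}
\def\ep{\varepsilon}
\def\tX{\widetilde X}
\def\tA{\widetilde A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Spec}{Spec}

\title{The volume of an isolated singularity as a multiplicity}
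\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Boucksom, de Fernex and Favre
that extends Wahl's characteristic number to normal isolated singularities of
any dimension. The volume is defined as an infimum of normalized Samuel
multiplicities. Its behavior under finite morphisms is read off from
characteristic polynomials, and its vanishing is decided by counting monomials.
The proof involves no $b$-divisors, multiplier ideals, Okounkov bodies or
Izumi-type estimates, and it uses resolution of singularities only for
surfaces. An appendix, on which the proof does not depend, shows that the
invariant is the same as the original one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Wahl \cite{Wah90} attached to each normal surface singularity a number that
measures how far it is from being log-canonical, and that is multiplied at
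least by the degree when one passes to a finite cover. Boucksom, de Fernex and
Favre \cite{BdFF12} constructed an invariant with the same features in every
dimension. The aim of this paper is to prove their theorem with classical local
algebra.

Let $(X,0)$ be a normal isolated singularity of dimension $n$, not necessarily
$\Q$-Gorenstein. Each divisorial valuation $v$ centered at $0$ has a
log-discrepancy $A_X(v)$, whose definition is given in \S\ref{sec:discrep}.
Consider the ideals
$$
\fra_m(X):=\{f\in\O_{X,0}\mid v(f)+mA_X(v)\ge0\ \text{ for all } v\},
\qquad m\ge1,
$$
and, writing $e$ for the Samuel multiplicity, set
\begin{equation}\label{eq:vol}
\Vol(X,0):=\inf_{m\ge1}\frac{e(\fra_m(X))}{m^n}.
\end{equation}
We prove the main theorem of \cite{BdFF12} directly from this formula.

\begin{thmA}
Formula \eqref{eq:vol} defines a non-negative real number for every normal
isolated singularity, and the following hold.
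\begin{enumerate}
\item[(i)] If $\phi\colon(X,0)\to(Y,0)$ is a finite morphism of degree $d$,
then
$$\Vol(X,0)\ge d\,\Vol(Y,0).$$
The two sides are equal if $\phi$ is \'etale in codimension one.
\item[(ii)] The volume of a surface singularity is its characteristic number
in the sense of Wahl.
\item[(iii)] $\Vol(X,0)=0$ if and only if $A_X\ge0$. For $\Q$-Gorenstein $X$,
this is equivalent to $X$ being log-canonical.
\end{enumerate}
\end{thmA}

The statement in \cite{BdFF12} asserts the existence of an invariant with these
properties, so nothing more is needed to recover it. The applications to
endomorphisms also follow from Theorem~A as stated here (see
\S\ref{sec:endo}). Still, it is natural to ask whether \eqref{eq:vol} is the
very invariant constructed in that paper from the nef envelope of the
log-discrepancy $b$-divisor. As a complement, we show that it is.

\begin{thmB}
For every normal isolated singularity, the number \eqref{eq:vol} is equal to
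$-\Env_\X(A_{\X/X})^n$.
\end{thmB}
$$***$$

Let us explain where the simplification comes from. In \cite{BdFF12} the
self-intersection of a nef $b$-divisor is defined through the nef Cartier
$b$-divisors lying \emph{above} it. These are hard to produce. They are
obtained from multiplier ideals on $X$, by way of compatible boundaries and
Takagi's subadditivity theorem for singular pairs, and the formula for finite
morphisms rests on this approximation. Definition \eqref{eq:vol} amounts to
approximating from \emph{below}, for which one only has to exhibit functions.

Given $\phi\colon X\to Y$ of degree $d$, the task is then to turn a function
$f\in\fra_m(X)$ into functions on $Y$. The norm of $f$, which is used in
\cite{BdFF12} to push forward $b$-divisors, records only an average of the
values of $f$ at the valuations lying over a given one. The full characteristic
polynomial $T^d+c_1T^{d-1}+\dots+c_d$ records their minimum. We find that
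$c_i\in\fra_{im}(Y)$, while the equation satisfied by $f$ bounds $f$ in terms
of the $c_i$. This gives (i). The comparison of log-discrepancies that it
requires is the same argument, applied to anticanonical forms.

For (iii), one valuation with $A_X(v)<0$ forces many monomials to be linearly
independent modulo the powers of $\fra_m(X)$, and we count them. Statement (ii)
comes from the maximality of the nef part in a Zariski decomposition.
$$***$$

Several ingredients are due to others. The log-discrepancy is that of
\cite{dFH09,BdFF12}, and Lemma~\ref{lem:discrep} is proved in \cite{BdFF12} by
means of nef envelopes. The asymptotic multiplicity of a graded sequence of
ideals goes back to \cite{ELS03}. Its interpretation as a self-intersection is
noted in \cite[\S4.3]{BdFF12}, as a consequence of the theory developed there.
Sequences of ideals cut out by all divisorial valuations are studied in
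\cite{BLQ24}. Lemma~\ref{lem:newton} is the classical computation of the
extreme slope of a Newton polygon, and our count of monomials is the one that
underlies Abhyankar's inequality. It replaces Izumi's theorem, from which
positivity is deduced in \cite{BdFF12,BLQ24}.

The closest earlier alternative to \cite{BdFF12} is the work of Fulger
\cite{Ful13}. He proves the analog of the theorem for the growth rate of
log-plurigenera, within a general theory of local volumes that draws on
Okounkov bodies. For $\Q$-Gorenstein $X$ his invariant is the one above, and
formula \eqref{eq:vol} can then be extracted from \cite[\S5.2]{BdFF12} or
\cite{Ful13}, combined with \cite{LM09}. In general his invariant may vanish
although $A_X$ takes negative values, so it does not give the application to
polarized endomorphisms. Another description in the $\Q$-Gorenstein case is due
to Zhang \cite{Zha14}. It uses log-canonical modifications, hence the minimal
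model program.
$$***$$

The paper is organized as follows. In \S\ref{sec:discrep} we compare
log-discrepancies under a finite morphism. Parts (i) and (iii) of Theorem~A are
proved in \S\ref{sec:volume}, and part (ii) in \S\ref{sec:wahl}. The
consequences for endomorphisms are drawn in \S\ref{sec:endo}. Theorem~B is
proved in the appendix. Since it concerns approximation from above, it does
call on Izumi's theorem and on the standard multiplier ideals of a smooth
variety. It is used nowhere else.

%%%%%%%%%%%%%%%%%%%%%%

\section{Valuations and log-discrepancies}\label{sec:discrep}

We work over an algebraically closed field $k$ of characteristic zero. A normal
isolated singularity $(X,0)$ is represented by a normal affine variety $X$,
smooth outside the closed point $0$, which we shrink freely. Normal curves are
smooth and have volume zero, so we assume $n:=\dim X\ge2$. The local ring at
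$0$ is denoted by $(R_X,\frm)$. As in \cite{BdFF12}, a finite morphism
$\phi\colon(X,0)\to(Y,0)$ is surjective and satisfies $\phi^{-1}(0)=\{0\}$.
Thus $R_X$ is a finite $R_Y$-module whose rank is the degree $d=[k(X):k(Y)]$.

\subsection{Valuations in a finite extension}
Let $\V_X$ be the set of valuations $t\ord_E$, where $t>0$ and $E$ is a prime
divisor mapping to $0$ on a normal variety that is proper and birational over
$X$. By a theorem of Zariski \cite[Lemma~2.45]{KM98}, these are the discrete
real valuations of $k(X)/k$ centered at $0$ whose residue field has
transcendence degree $n-1$. Consequently, if $\phi\colon(X,0)\to(Y,0)$ is
finite, a real valuation $v$ of $k(X)$ lies in $\V_X$ if and only if its
restriction $\phi_*v$ to $k(Y)$ lies in $\V_Y$. In particular
$\phi_*\colon\V_X\to\V_Y$ is onto. For an ideal $\fra\subset R_X$ we write
$v(\fra):=\min_{f\in\fra}v(f)$.

\begin{lem}\label{lem:newton}
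Let $T^d+c_1T^{d-1}+\dots+c_d$ be the characteristic polynomial over $k(Y)$ of
an element $f\in k(X)^*$.
\begin{enumerate}
\item[(a)] Every real valuation $v$ of $k(X)$ satisfies
$v(f)\ge\min_i v(c_i)/i$.
\item[(b)] Let $w$ be a real valuation of $k(Y)$ and let $a\in\R$. If
$v(f)\ge a$ for every extension $v$ of $w$ to $k(X)$, then $w(c_i)\ge ia$ for
all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) failed, $f^d$ would be the only term of least value in the relation
$f^d+c_1f^{d-1}+\dots+c_d=0$, which is impossible. For (b), extend $w$ to a
valuation $\bar w$ of an algebraic closure of $k(Y)$. The roots of the
polynomial are the $\sigma(f)$, where $\sigma$ runs over the $k(Y)$-embeddings
of $k(X)$ in this closure. Each $\bar w\circ\sigma$ extends $w$, so every root
has value at least $a$. Finally, $\pm c_i$ is a sum of products of $i$ roots.
\end{proof}

\subsection{Log-discrepancies}
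A \emph{form of weight} $r\in\Z$ is a nonzero element $\theta$ of the $r$-th
tensor power of the line $\bigwedge^n\Omega_{k(X)/k}$. It is \emph{regular} if
it has no pole along the prime divisors of $X$ through $0$, that is, if it lies
in $\O_X(rK_X)_0$. Its logarithmic order at $v=t\ord_E\in\V_X$ is
$$\hat v(\theta):=t\,(\ord_E\theta+r).$$
This is additive under products, and it equals $v$ in weight zero. A wedge
product of logarithmic differentials has at most a simple pole along $E$, so
that
\begin{equation}\label{eq:dlog}
\hat v(dx_1\wedge\dots\wedge dx_n)\ge v(x_1\cdots x_n)
\qquad\text{for } x_1,\dots,x_n\in k(X)^*.
\end{equation}

\begin{defi}
The \emph{log-discrepancy} of $v\in\V_X$ is
$$
A_X(v):=\sup\left\{-\tfrac1r\,\hat v(\theta)\ \middle|\
r\ge1,\ \theta\text{ regular of weight }-r\right\}.
$$
\end{defi}

Writing $\theta=f\omega^{-r}$, with $\omega$ of weight one and
$K_X=\dv\omega$, we get
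$$
A_X(\ord_E)=\ord_E\omega+1-\inf_r\tfrac1r\ord_E\O_X(-rK_X),
$$
which is the definition adopted in \cite[\S3.1]{BdFF12}.

If $\eta$ is regular of weight $s>0$ and $\theta$ is regular of weight $-r$,
then $\theta^s\eta^r\in R_X$ by normality. Hence
$A_X(v)\le\hat v(\eta)/s<\infty$. If $X$ is $\Q$-Gorenstein and $\eta$
generates $\O_X(sK_X)_0$, then $\eta^{-1}$ is regular too, and
\begin{equation}\label{eq:qgor}
A_X(v)=\hat v(\eta)/s
\end{equation}
is the usual log-discrepancy. Since $X\setminus\{0\}$ is smooth, $X$ is then
log-canonical (resp.\ klt) if and only if $A_X\ge0$ (resp.\ $A_X>0$) on $\V_X$.

\begin{lem}\label{lem:discrep}
Let $\phi\colon(X,0)\to(Y,0)$ be finite. Then $A_X(v)\le A_Y(\phi_*v)$ for all
$v\in\V_X$, with equality if $\phi$ is \'etale in codimension one.
\end{lem}

\begin{proof}
We view forms on $Y$ as forms on $X$, and fix a form $\omega$ of weight one on
$Y$. If $E$ and $F$ are prime divisors on birational models of $X$ and $Y$ such
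that $\ord_E$ restricts to $b\ord_F$, the Hurwitz formula reads
\begin{equation}\label{eq:hurwitz}
\ord_E\omega+1=b\,(\ord_F\omega+1).
\end{equation}
Setting $w:=\phi_*v$, we deduce that $\hat v=\hat w$ on forms coming from $Y$.

Let $\theta=f\omega^{-r}$ be regular on $X$, with $r\ge1$, and let $c_i$ be the
coefficients of the characteristic polynomial of $f$. Let $F\subset Y$ be a
prime divisor through $0$. The extensions of $\ord_F$ are the valuations
$b^{-1}\ord_E$, where $E\subset X$ is a prime divisor above $F$ and $b$ is its
ramification index. Each such $E$ contains $0$, so by \eqref{eq:hurwitz}
$$
b^{-1}\ord_Ef\ge r\,b^{-1}\ord_E\omega\ge r\ord_F\omega.
$$
Lemma~\ref{lem:newton}(b) shows that $c_i\omega^{-ir}$ is regular on $Y$
whenever $c_i\ne0$. By Lemma~\ref{lem:newton}(a),
$$
\hat v(\theta)\ge\min_i\tfrac1i\,\hat w(c_i\omega^{-ir})\ge-rA_Y(w),
$$
and therefore $A_X(v)\le A_Y(w)$. If $\phi$ is \'etale in codimension one, then
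regular forms on $Y$ of any weight are regular on $X$, by \eqref{eq:hurwitz}
with $b=1$. This gives the opposite inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{The volume}\label{sec:volume}

In this section we check that \eqref{eq:vol} makes sense, and prove the two
parts of Theorem~A that concern arbitrary dimension.

\subsection{Multiplicities}
The multiplicity of an ideal $\fra\subset R_X$ of finite colength is
$$e(\fra):=\lim_{\ell\to\infty}\frac{n!}{\ell^n}\dim_kR_X/\fra^\ell.$$
In particular $e(R_X)=0$. We recall its standard properties.

By a \emph{modification} we mean a proper birational morphism $X'\to X$, with
$X'$ normal, that is an isomorphism over $X\setminus\{0\}$. Nefness is always
understood over $X$. If $C_i\le C'_i$ are nef exceptional $\R$-Cartier divisors
on $X'$, then
\begin{equation}\label{eq:mono}
C_1\cdots C_n\le C'_1\cdots C'_n.
\end{equation}
Indeed, changing one factor adds the degree of a product of nef divisors on the
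effective proper cycle $C'_i-C_i$. If $\fra\O_{X'}$ is invertible, we write it
as $\O_{X'}(Z(\fra))$. The divisor $Z(\fra)$ is nef and exceptional, and
$e(\fra)=-Z(\fra)^n$ (see \cite{Ram73} or \cite[\S1.6.B]{Laz04}). Hence, for
ideals of finite colength and $t>0$,
\begin{equation}\label{eq:compare}
v(\fra)\ge t\,v(\frb)\ \text{ for all }v\in\V_X
\quad\Longrightarrow\quad e(\fra)\ge t^ne(\frb).
\end{equation}
Finally, if $(X,0)\to(Y,0)$ is finite of degree $d$ and $\frb\subset R_Y$ has
finite colength, then by \cite[Theorem~14.8]{Mat86}
\begin{equation}\label{eq:degree}
e(\frb R_X)=d\,e(\frb).
\end{equation}

\subsection{Finiteness}
Recall that $\fra_m=\fra_m(X)$ is the ideal of all $f\in R_X$ such that
$v(f)\ge-mA_X(v)$ for every $v\in\V_X$. Clearly
$\fra_l\,\fra_m\subset\fra_{l+m}$.

\begin{lem}\label{lem:finite}
Each $\fra_m$ has finite colength. Thus \eqref{eq:vol} defines a non-negative
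real number.
\end{lem}

\begin{proof}
Let $\frj\subset\O_X$ be the image of the pairing
$\O_X(-K_X)\otimes\Omega^n_X\to\O_X$. This coherent ideal is trivial on the
smooth locus, so it has finite colength. At $0$ it is generated by the
functions $\theta\cdot dx_1\wedge\dots\wedge dx_n$, where $\theta$ is regular
of weight $-1$ and $x_i\in R_X$. We have $\hat v(\theta)\ge-A_X(v)$ by
definition, and $\hat v(dx_1\wedge\dots\wedge dx_n)\ge0$ by \eqref{eq:dlog}.
Hence $\frj\subset\fra_1$, and $\frj^m\subset\fra_m$.
\end{proof}

\subsection{Finite morphisms}

\begin{thm}\label{thm:finite}
If $\phi\colon(X,0)\to(Y,0)$ is finite of degree $d$, then
$\Vol(X,0)\ge d\,\Vol(Y,0)$. Equality holds if $\phi$ is \'etale in codimension
one.
\end{thm}

\begin{proof}
Let $f\in\fra_m(X)$ be nonzero. The coefficients $c_1,\dots,c_d$ of its
characteristic polynomial lie in $R_Y$, because $f$ is integral over this
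normal ring. If $w\in\V_Y$, every extension $v$ of $w$ lies in $\V_X$, and
Lemma~\ref{lem:discrep} gives
$$v(f)\ge-mA_X(v)\ge-mA_Y(w).$$
Thus $c_i\in\fra_{im}(Y)$ by Lemma~\ref{lem:newton}(b). Setting $N:=d!$, we get
$c_i^{N/i}\in\fra_{Nm}(Y)$ for all $i$. Lemma~\ref{lem:newton}(a) now yields
$$
v(f)\ge\min_i\tfrac1i\,v(c_i)\ge\tfrac1N\,v\big(\fra_{Nm}(Y)R_X\big)
\qquad\text{for all }v\in\V_X.
$$
Since $f$ was arbitrary, \eqref{eq:compare} and \eqref{eq:degree} give
$$
\frac{e(\fra_m(X))}{m^n}\ge d\,\frac{e(\fra_{Nm}(Y))}{(Nm)^n}\ge d\,\Vol(Y,0),
$$
and the inequality follows by taking the infimum over $m$.

If $\phi$ is \'etale in codimension one, then $A_X(v)=A_Y(\phi_*v)$ for all
$v$, so that $\fra_m(Y)R_X\subset\fra_m(X)$. Hence
$e(\fra_m(X))\le d\,e(\fra_m(Y))$ for all $m$, which gives the opposite
inequality.
\end{proof}

\subsection{Singularities of volume zero}

\begin{prop}\label{prop:zero}
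$\Vol(X,0)=0$ if and only if $A_X(v)\ge0$ for all $v\in\V_X$.
\end{prop}

\begin{proof}
If $A_X\ge0$, then $\fra_1=R_X$ and the volume vanishes.

Suppose that $A_X(v)=-\delta<0$ for some $v$. Choose $z_1,\dots,z_{n-1}\in k(X)$
of value zero whose residues are algebraically independent over $k$. Write
$z_i=x_i/x_n$ with $x_1,\dots,x_n\in\frm$. All the $x_i$ have the same value
$a>0$. If $F$ is a nonzero homogeneous polynomial of degree $j$ over $k$, then
$F(x)=x_n^jF(z,1)$ has value exactly $ja$. It follows that $v(F(x))<sa$ for
every nonzero polynomial $F$ of degree less than $s$.

On the other hand, $v\ge\ell m\delta$ on $\fra_m^\ell$. The polynomials of
degree less than $s:=\ell m\delta/a$ therefore inject into $R_X/\fra_m^\ell$,
and they form a space of dimension at least $s^n/n!$. Letting $\ell\to\infty$,
we obtain $e(\fra_m)\ge(m\delta/a)^n$ for all $m$. Thus
$\Vol(X,0)\ge(\delta/a)^n>0$.
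\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison with Wahl's characteristic number}\label{sec:wahl}

In this section $n=2$. Let $\pi\colon\tX\to X$ be a smooth modification whose
reduced fiber over $0$ is a simple normal crossing divisor $E=\sum E_i$. We use
the following classical consequences of the negative definiteness of the matrix
$(E_i\cdot E_j)$; see \cite[\S3.4]{KM98} and \cite[p.~408]{Sak84}.
\begin{itemize}
\item There is a unique $\Q$-divisor $\pi^*K_X$ that pushes forward to $K_X$
and has degree zero on each $E_i$.
\item A nef $\Q$-divisor $M$ with $\pi_*M\le0$ satisfies $M\le0$.
\item There is an ample exceptional divisor $H\le0$. As $X$ is affine,
$M+\ep H$ has a globally generated multiple for every nef $\Q$-divisor $M$ and
every rational $\ep>0$.
\item Below any exceptional $\Q$-divisor there is a largest nef exceptional
$\Q$-divisor, the nef part of its Zariski decomposition.
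\end{itemize}
Define $K_X$ and $K_{\tX}$ by the same form $\omega$, and let $P$ be the nef
part of the exceptional $\Q$-divisor
$$D:=K_{\tX}+E-\pi^*K_X.$$
Wahl's characteristic number is $-P^2$. Below, the value of $v\in\V_X$ on a
divisor is computed with a local equation at the center of $v$, and is extended
by linearity.

\begin{lem}\label{lem:surface}
We have $\fra_m=\{f\in R_X\mid\dv_{\tX}f+mD\ge0\text{ near }E\}$.
\end{lem}

\begin{proof}
It suffices to prove that $A_X(\ord_{E_i})\le\ord_{E_i}D$ for all $i$, which
gives the inclusion $\subset$, and that $A_X(v)\ge v(D)$ for all $v\in\V_X$,
which gives $\supset$.

If $\theta=f\omega^{-r}$ is regular, then $r\pi^*K_X-\dv_{\tX}f$ is nef and its
push-forward is $\le0$ near $0$. Hence $\dv_{\tX}f\ge r\pi^*K_X$ near $E$. For
$v=\ord_{E_i}$ this says that $-\hat v(\theta)/r\le v(D)$, whence the first
inequality.

Now fix $v\in\V_X$ and a rational $\ep>0$. Choose $r\ge1$ such that
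$r(\ep H-\pi^*K_X)$ is integral and globally generated. There is then
$f\in k(X)^*$ such that $\dv_{\tX}f+r(\ep H-\pi^*K_X)$ is effective and does not
contain the center of $v$. Pushing forward, we see that $f\omega^{-r}$ is
regular. Moreover $\hat v(\omega)\ge v(K_{\tX}+E)$, by \eqref{eq:dlog} applied
to local coordinates adapted to $E$. Therefore
$$
A_X(v)\ge\hat v(\omega)-\tfrac1r\,v(f)\ge v(D)+\ep\,v(H),
$$
and we let $\ep\to0$.
\end{proof}

\begin{prop}\label{prop:wahl}
$\Vol(X,0)=-P^2$.
\end{prop}

\begin{proof}
Given a rational $\ep>0$, choose $m$ such that $m(P+\ep H)$ is integral and
globally generated. This divisor is then $Z(\frb)$, where
$\frb:=\pi_*\O_{\tX}(m(P+\ep H))$. Since $P+\ep H\le D$,
Lemma~\ref{lem:surface} gives $\frb\subset\fra_m$. Hence
$\Vol(X,0)\le e(\frb)/m^2=-(P+\ep H)^2$, and in the limit $\Vol(X,0)\le-P^2$.

Conversely, fix $m$ and let $\mu\colon X'\to\tX$ be a sequence of point
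blow-ups over $0$ after which $Z:=Z(\fra_m)$ is defined. The divisor $\mu_*Z$
is nef, because $\mu_*Z\cdot E_i=Z\cdot\mu^*E_i\ge0$. It satisfies
$\mu_*Z\le mD$ by Lemma~\ref{lem:surface}, so $\mu_*Z\le mP$ by the maximality
of $P$. This means that $\dv_{\tX}f+mP\ge0$ near $E$ for all nonzero
$f\in\fra_m$. Pulling back, we get $Z\le m\mu^*P$. By \eqref{eq:mono} we
conclude that $e(\fra_m)=-Z^2\ge-m^2P^2$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The volume is well defined by Lemma~\ref{lem:finite}. Theorem~\ref{thm:finite}
gives (i) and Proposition~\ref{prop:wahl} gives (ii). Part (iii) follows from
Proposition~\ref{prop:zero} and \eqref{eq:qgor}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Endomorphisms}\label{sec:endo}

For completeness we deduce the two applications given in
\cite[Theorems~B and~C]{BdFF12}. The cone construction is taken from that
paper, and the klt assertion uses the classical computation of
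\cite[Proposition~5.20]{KM98}.

\begin{cor}\label{cor:endo}
A normal isolated singularity with a non-invertible finite endomorphism $\phi$
has volume zero. If it is $\Q$-Gorenstein, it is log-canonical, and it is even
klt when $\phi$ is not \'etale in codimension one.
\end{cor}

\begin{proof}
By normality $\deg\phi\ge2$, so Theorem~A gives $\Vol(X,0)=0$ and $A_X\ge0$.
Suppose that $\eta$ generates $\O_X(sK_X)_0$, with $s>0$, and that $\phi$
ramifies along a divisor through $0$. Then $\phi^*\eta=g\eta$ with $g\in\frm$.
By \eqref{eq:qgor} and \eqref{eq:hurwitz},
$$A_X(\phi_*v)=A_X(v)+v(g)/s>0\qquad\text{for all }v\in\V_X.$$
Since $\phi_*$ is onto, $X$ is klt.
\end{proof}

\begin{cor}
Let $\phi$ be a non-invertible endomorphism of a smooth projective variety $V$
such that $\phi^*L\simeq qL$ for an ample line bundle $L$ and an integer
$q\ge1$. Then $-K_V$ is pseudoeffective.
\end{cor}

\begin{proof}
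The cone $X:=\Spec\bigoplus_{j\ge0}H^0(V,jL)$ has a normal isolated singularity
at its vertex, on which $\phi$ induces a non-invertible finite endomorphism.
Hence $A_X(v)\ge0$, where $v$ is the order along the zero section of $L^{-1}$.
Now $X\setminus\{0\}$ is the complement of this zero section. Trivializing its
relative canonical bundle over $V$ by $dt/t$, where $t$ is a local fiber
coordinate, we get
$$
H^0(X,-rK_X)=\bigoplus_{j\in\Z}H^0(V,jL-rK_V),
$$
and $\hat v(\theta)$ is the least $j$ for which $\theta$ has a nonzero
component. So for each $\ep>0$ there exist $r\ge1$ and $j<\ep r$ such that
$H^0(V,jL-rK_V)\ne0$. Thus $\ep L-K_V$ is big for all $\ep>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\appendix
\section{Agreement with the definition by nef envelopes}

We first spell out the definition of \cite[\S\S2.3, 4.3, 4.4]{BdFF12} in our
notation. Let $\tau\colon X_\tau\to X$ be proper and birational, with $X_\tau$
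normal. The trace $A_\tau$ of the log-discrepancy $b$-divisor is exceptional,
and its components not lying over $0$ have non-negative coefficients. Hence
$\fra_{m,\tau}:=\tau_*\O_{X_\tau}(mA_\tau)$ is the ideal defined in the same
way as $\fra_m$, but testing only the prime divisors of $X_\tau$ over $0$.
These ideals contain $\fra_m$, and they decrease as $\tau$ increases.

For a graded sequence of ideals put $v(\frb_\bullet):=\inf_mv(\frb_m)/m$. The
envelope $\Env_\X(A_{\X/X})$ is constructed as the decreasing limit of the
$b$-divisors attached to the sequences $\fra_{\bullet,\tau}$. Its value at
$v\in\V_X$ is thus $-\psi(v)$, where
$$\psi(v):=\sup_\tau v(\fra_{\bullet,\tau})\ge0.$$
Call a nef exceptional $\R$-Cartier divisor $C$ on a modification
\emph{admissible} if $v(C)\ge-\psi(v)$ for all $v\in\V_X$. By definition,
$-\Env_\X(A_{\X/X})^n$ is the number
$$
\Vol'(X,0):=\sup\{-C_1\cdots C_n\mid C_1,\dots,C_n\text{ admissible}\},
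$$
the product being computed on a common modification.

The next estimate adapts the approximation method of \cite{ELS03,BFJ08}. As in
\cite{BFJ16}, we work on a fixed smooth model and use uniform global
generation.

\begin{lem}\label{lem:approx}
Assume that $X$ is singular at $0$. There is $c_1>0$ such that
$$v(\fra_m)\le m\,\psi(v)+c_1v(\frm)
\qquad\text{for all }m\ge2\text{ and }v\in\V_X.$$
\end{lem}

\begin{proof}
By Hironaka's theorem, some $\frm$-primary ideal $\frh$ has a smooth blow-up
$\pi\colon\tX\to X$. The divisor $H:=Z(\frh)$ is very ample over $X$. Fix an
integer $q>n$ such that $(q-n)H-K_{\tX}$ is ample, and let $\tA(v)$ be the
log-discrepancy of $v$ with respect to $\tX$.

Let $\frb_\bullet$ be a graded sequence of ideals of finite colength on $X$,
let $p\ge1$ be an integer, and let $\J=\J(\frb_\bullet^p)\subset\O_{\tX}$ be
the asymptotic multiplier ideal of its pull-back. It is non-decreasing in
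$\frb_\bullet$, and it has the following standard properties.
\begin{enumerate}
\item[(a)] $v(\J)\ge p\,v(\frb_\bullet)-\tA(v)$, by the definition of
multiplier ideals.
\item[(b)] $\frb_{p\ell}\O_{\tX}\subset\J^\ell$ for all $\ell\ge1$, by
subadditivity on the smooth variety $\tX$ (\cite{DEL00},
\cite[Theorems~11.1.19 and~11.2.3]{Laz04}). In particular
$v(\J)\le p\,v(\frb_\bullet)$.
\item[(c)] $\frh^q\J=\J\otimes\O_{\tX}(qH)$ is globally generated. Indeed, $X$
is affine and the ideals $\frb_\ell\O_{\tX}$ are globally generated, so
relative Nadel vanishing gives $H^i(\tX,\J\otimes\O_{\tX}(K_{\tX}+M))=0$ for
$i>0$ and $M$ ample. As the fibers of $\pi$ have dimension less than $n$, we
get $H^i(\tX,\J\otimes\O_{\tX}((q-i)H))=0$ for all $i>0$. Relative
Castelnuovo--Mumford regularity \cite[Example~1.8.24]{Laz04} then applies.
\end{enumerate}

Take $p:=m-1$ and set
$\frc_\tau:=\pi_*\big(\frh^q\J(\fra_{\bullet,\tau}^p)\big)\subset\O_X$. These
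ideals decrease as $\tau$ increases. By (b) they all contain $\frh^q\fra_p$,
which has finite colength. They are therefore equal to a fixed ideal $\frc$ for
all large $\tau$. Given $v\in\V_X$, choose such a $\tau$ on which $v$ has a
divisorial center. Then $-A_X(v)\le v(\fra_{\bullet,\tau})\le\psi(v)$, and
(a)--(c) give
$$
-p\,A_X(v)-\tA(v)\le v(\frc)\le p\,\psi(v)+q\,v(\frh).
$$
The forms $dx_1\wedge\dots\wedge dx_n$ in the proof of Lemma~\ref{lem:finite}
have no poles on $\tX$ near $\pi^{-1}(0)$, so $\hat v\ge\tA(v)$ on them. That
proof therefore shows that $v(\frj)\ge\tA(v)-A_X(v)$. Adding this to the
left-hand inequality, for every $v$, we find that $\frj\,\frc\subset\fra_m$.
The right-hand inequality then gives
$v(\fra_m)\le m\,\psi(v)+v(\frj\,\frh^q)$. It remains to choose $c_1$ with
$\frm^{c_1}\subset\frj\,\frh^q$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Since $\fra_m\subset\fra_{m,\tau}$ for all $\tau$, we have
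$\psi(v)\le v(\fra_m)/m$. Every admissible $C$ thus satisfies
$C\ge\frac1mZ(\fra_m)$ on a common modification. By \eqref{eq:mono}, and
because $C=0$ is admissible,
$$0\le\Vol'(X,0)\le\Vol(X,0).$$

For the converse we may assume that $\Vol(X,0)>0$. Then $A_X(v_0)=-\delta<0$
for some $v_0\in\V_X$, and in particular $X$ is singular at $0$. Izumi's
theorem \cite{Izu85,Ree89} provides $c_2>0$ such that
$v_0(f)\le c_2\max\{j\mid f\in\frm^j\}$ for all nonzero $f\in R_X$. Applied to
$f\in\fra_m$, it gives $v(\fra_m)\ge(m\delta/c_2)\,v(\frm)$ for all
$v\in\V_X$. With $c:=c_1c_2/\delta$, Lemma~\ref{lem:approx} now implies
$$
\left(1-\frac cm\right)v(\fra_m)\le m\,\psi(v)
\qquad\text{for all }m\ge2\text{ and }v\in\V_X.
$$
So $\frac1m(1-\frac cm)Z(\fra_m)$ is admissible for large $m$, and
$$
\Vol'(X,0)\ge\left(1-\frac cm\right)^n\frac{e(\fra_m)}{m^n}
\ge\left(1-\frac cm\right)^n\Vol(X,0).
$$
Letting $m\to\infty$ finishes the proof.
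\end{proof}

\end{document}
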